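\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rnm}{\mathbb{R}^n_-}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mgs}{\mu_{\gamma,s}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[A sharp curvature condition]{A necessary and sufficient curvature condition for extremals in the Hardy-Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a smooth bounded domain of $\rn$, $n\geq 3$, with $0\in\partial\Omega$, and let $0<s<2$. Ghoussoub and Robert proved that the best constant in the Hardy-Sobolev inequality with weight $|x|^{-s}$ is attained on $\Omega$ when the mean curvature at $0$ is negative. We determine exactly which shapes of $\partial\Omega$ near $0$ force attainability, also in the presence of a Hardy potential $\gamma|x|^{-2}$ with $\gamma<n^2/4$. In particular, a non-umbilic point of zero mean curvature never does. The proof rests on a boundary mass, with values in $[-\infty,+\infty]$, which we define for every $\gamma$. Positive mass yields extremals, including on domains that satisfy no local condition. Negative mass yields a local inequality with the constant of the half-space, and nonzero mass yields compactness of the extremals.
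\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 3$, $s\in(0,2)$ and $\gamma<n^2/4$, and set
$$p=2^*(s)=\frac{2(n-s)}{n-2},\qquad a=\sqrt{\frac{n^2}{4}-\gamma}.$$
Given a domain $\Omega\subset\rn$, let $H^1_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for the Dirichlet norm. The best Hardy-Sobolev constant of $\Omega$ is
\begin{equation}\label{def:mu}
\mgs(\Omega)=\inf\left\{\int_\Omega\Big(|\nabla u|^2-\gamma\frac{u^2}{|x|^2}\Big)dx\,;\ u\in H^1_0(\Omega),\ \int_\Omega\frac{|u|^p}{|x|^s}\,dx=1\right\}.
\end{equation}
The classical inequality is the case $\gamma=0$, for which $2a=n$. We call $\Omega$ \emph{admissible} if it is smooth and bounded, if $0\in\partial\Omega$, and if the quadratic form in \eqref{def:mu} is coercive on $H^1_0(\Omega)$. Coercivity is automatic when $\gamma<(n-2)^2/4$, and it passes to subdomains. When it fails, extremals always exist \cite{gr3}. We write $\rnm=\{x_1<0\}$, $\mu_*=\mgs(\rnm)$, $B_r=B_r(0)$ and $\Delta=\sum_i\partial_{ii}$.

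For $\gamma=0$, Egnell \cite{eg} showed that the infimum is attained on cones, and in particular on $\rnm$. Ghoussoub and Kang \cite{gk} obtained extremals on bounded domains, for $n\geq4$, when all principal curvatures at $0$ are negative. The main theorem of Ghoussoub and Robert \cite{gr1} says that it suffices for the mean curvature $H(0)$ to be negative, and that the extremals then form a compact set. This was extended to $n=3$ in \cite{gr2}, to $\gamma<(n-2)^2/4$ by Chern and Lin \cite{cl}, and to $\gamma\leq(n^2-1)/4$ in \cite{gr3}. For $\gamma>(n^2-1)/4$, the paper \cite{gr3} defines a boundary mass and obtains extremals when it is positive. Compactness results at higher energies are in \cite{gr2,gmr}.

The weakest local hypothesis known to us is due to Demyanov and Nazarov \cite{dn}, for $\gamma=0$ (see also \cite{na}). They assume that the spherical means of the function whose graph is $\partial\Omega$ have the concave sign, vary regularly with order at most $n+1$, and dominate a term that is quadratic in the gradient.

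All these conditions are sufficient ones. The non-existence results that we know of assume that $\Omega$ is star-shaped or lies in a half-space. Our main result is a condition that is both necessary and sufficient. After a rotation, $\Omega$ is given near $0$ by
$$x_1<\varphi_0(x'),\qquad x'=(x_2,\dots,x_n),\qquad \varphi_0(0)=0,\quad\nabla\varphi_0(0)=0,$$
so that $H(0)=-\Delta\varphi_0(0)$. For an integer $j\geq1$, consider the condition
\begin{equation}\tag{$C_j$}
\varphi_0(x')=O(|x'|^{j+1}),\qquad \Delta^i\varphi_0(0)=0\ \hbox{ for }1\leq i<j,\qquad \Delta^j\varphi_0(0)>0 .
\end{equation}
Thus $(C_1)$ means that $H(0)<0$, and $(C_2)$ means that the second fundamental form vanishes at $0$ and $\Delta_{\partial\Omega}H(0)<0$.

\begin{thm}\label{th:main}
Let $\Omega$ be admissible. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\mgs(\Omega')$ is attained for every admissible $\Omega'$ that coincides with $\Omega$ near $0$.
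\item[(ii)] $(C_j)$ holds for some $j\geq1$ with $2j-1\leq 2a$. For $\gamma=0$, this range is $2j\leq n+1$.
\end{itemize}
If they hold, then $\mgs(\Omega)<\mu_*$ and the set of minimizers of \eqref{def:mu} is compact in $H^1_0(\Omega)$. If they fail, there is $r>0$ such that, for every admissible $\Omega'\subset\Omega\cap B_r$, the constant $\mgs(\Omega')$ equals $\mu_*$ and is not attained.
\end{thm}

The implication (ii)$\Rightarrow$(i) was known for $j=1$ by the works above. For $\gamma=0$ it is the smooth case of the result of Demyanov and Nazarov, who need much less regularity than we do. The converse is new, as is the direct implication for $j\geq2$ and $\gamma\neq0$.

In particular, if the second fundamental form at $0$ is nonzero and $\gamma\leq(n^2-1)/4$, then (i) holds \emph{if and only if} $H(0)<0$. For example, $\varphi_0=x_2^2-x_3^2+|x'|^4$ is concave on average but does not force attainability, so the gradient condition of \cite{dn} cannot be dropped. The situation is different for the weight $d(x,\partial\Omega)^{-s}$, where Sun and Wang \cite{sw} found that a non-umbilic point of zero mean curvature produces extremals in certain cases.

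Theorem \ref{th:main} follows from a global statement. Let $K_\Omega$ be the positive solution of $-\Delta K_\Omega=\gamma|x|^{-2}K_\Omega$ in $\Omega$ that vanishes on $\partial\Omega\setminus\{0\}$ and satisfies $K_\Omega(x)\sim d(x,\partial\Omega)|x|^{-n/2-a}$ as $x\to0$. For $\gamma=0$, it is a multiple of the Poisson kernel with pole at $0$. With $\nu$ the outward normal, we define the \emph{mass} of $\Omega$ as
\begin{equation}\label{def:M}
M(\Omega)=-\lim_{r\to0}\int_{\partial\Omega\setminus B_r}(x,\nu)\,|\nabla K_\Omega|^2\,d\sigma .
\end{equation}

\begin{thm}\label{th:mass}
Let $\Omega$ be admissible. The limit \eqref{def:M} exists in $[-\infty,+\infty]$, and the following hold.
\begin{itemize}
\item[(a)] If $M(\Omega)>0$, then $\mgs(\Omega)<\mu_*$ and $\mgs(\Omega)$ is attained.
\item[(b)] If $M(\Omega)<0$, there is $r>0$ such that, for all $u\in H^1_0(\Omega)\setminus\{0\}$,
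\begin{equation}\label{ineq:local}
\mu_*\Big(\int_{\Omega\cap B_r}\frac{|u|^p}{|x|^s}\,dx\Big)^{2/p}<\int_\Omega\Big(|\nabla u|^2-\gamma\frac{u^2}{|x|^2}\Big)dx .
\end{equation}
If $M(\Omega)>0$, there is no such $r$.
\item[(c)] If $M(\Omega)\neq0$, the (possibly empty) set of minimizers of \eqref{def:mu} is compact in $H^1_0(\Omega)$.
\end{itemize}
\end{thm}

To read the mass off the boundary, let $\ell+1$ be the order of vanishing of $\varphi_0$ at $0$. Let $q=2j-1$, where $j$ is the least positive integer such that $\Delta^j\varphi_0(0)\neq0$. Both $\ell$ and $q$ may be infinite. Set
$$b=\min\{q,2\ell\}.$$
Since $q$ is odd, $q\neq2\ell$ whenever $b$ is finite.

\begin{thm}\label{th:value}
Let $\Omega$ be admissible. If $b>2a$, then $M(\Omega)$ is finite. If $b=q\leq2a$, then $M(\Omega)$ is infinite, with the sign of $\Delta^j\varphi_0(0)$. If $b=2\ell\leq2a$, then $M(\Omega)=-\infty$. In particular, $M(\Omega)=+\infty$ if and only if assertion {\rm (ii)} of Theorem \ref{th:main} holds.
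\end{thm}

For $\gamma>(n^2-1)/4$, $M(\Omega)$ is a positive multiple of the mass of \cite{gr3}. For smaller $\gamma$, and already for $\gamma=0$, the case $0<M(\Omega)<\infty$ of Theorem \ref{th:mass} gives extremals on domains that no local condition can reach.

For the three-dimensional Brezis-Nirenberg problem, Druet \cite{dr} proved that attainability, strict inequality with the limiting constant, and positivity of a mass are all equivalent. One could hope for the same here, domain by domain. This is false, which is why Theorem \ref{th:main} quantifies over all domains with a given shape at $0$.

\begin{thm}\label{th:threshold}
Let $\gamma=0$ and assume that $M(\Omega)=-\infty$, for instance that $H(0)>0$. Then there is an admissible $\Omega'$, coinciding with $\Omega$ near $0$, such that $M(\Omega')=-\infty$, $\mu_{0,s}(\Omega')=\mu_*$, and $\mu_{0,s}(\Omega')$ is attained.
\end{thm}

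Theorem \ref{th:main} has no exceptional case. Theorem \ref{th:mass} says nothing about an individual domain of mass zero, and we do not know whether the minimizers are compact in that case.

As in \cite{gr1}, the proofs combine approximate problems, pointwise blow-up estimates and a Pohozaev identity. The use of a mass goes back to Schoen \cite{sc}, and a single invariant covering the local and global cases is in the spirit of Lee and Parker \cite{lp}. The mass of \cite{gr3} already appears in Pohozaev identities in \cite{gmr}. The new difficulty is the term that is quadratic in $\varphi_0$, whose sign must be found although the extremals of $\rnm$ are not explicit. We obtain it from the monotonicity of these extremals in the polar angle. This makes the linearized operator nonnegative on functions of angular mean zero, \emph{without any boundary condition}. Neither uniqueness nor full nondegeneracy of the extremals is needed.

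\section{Symmetry and stability of the extremals on the half-space}

We use the Emden-Fowler variables $x=e^{-t}\sigma$, $(t,\sigma)\in\rr\times S^{n-1}$, and $w=|x|^{(n-2)/2}u$. The domain $\Omega$ becomes a domain $\OO$ of the cylinder, on which $t$ is bounded below. The half-space becomes $Z=\rr\times S_-$, where $S_-=\{\sigma_1<0\}$. The two integrals in \eqref{def:mu} become
$$E(w)=\int(|\nabla w|^2+\lambda w^2)\quad\hbox{and}\quad\int|w|^p,\qquad\hbox{where }\lambda=\frac{(n-2)^2}{4}-\gamma=a^2-(n-1).$$
We set $L=-\partial_t^2-\Delta_{S^{n-1}}+\lambda$. The form $E$ is coercive on $H^1_0(Z)$, and on $H^1_0(\OO)$ if $\Omega$ is admissible. The exponent $p\in(2,\frac{2n}{n-2})$ is locally subcritical.

Write $\sigma=(\sin y,\omega\cos y)$ with $|y|\leq\pi/2$ and $\omega\in S^{n-2}$, so that $Z=\{y<0\}$ and
$$\Delta_{S^{n-1}}=\partial_y^2-(n-2)\tan y\,\partial_y+(\cos y)^{-2}\Delta_\omega .$$
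The first Dirichlet eigenvalue of $S_-$ is $n-1$, with eigenfunction $\phi=-\sin y$, and the second one is $2n$. We denote by $\bar f$ the mean of $f$ with respect to $\omega$, and we set $f^\perp=f-\bar f$. Both operations commute with $L$.

A \emph{ground state} is a positive minimizer $W\in H^1_0(Z)$ for $\mu_*$, normalized so that $LW=W^{p-1}$. By elliptic theory, it is bounded and of class $C^3$ up to the boundary.

\begin{prop}\label{prop:stab}
A ground state $W$ depends only on $(t,y)$, and $\xi=-W_y$ is positive for $-\pi/2<y\leq0$. For every $\psi\in H^1(Z)$ with $\bar\psi=0$,
$$Q(\psi):=\int_Z\big(|\nabla\psi|^2+\lambda\psi^2-(p-1)W^{p-2}\psi^2\big)\geq0,$$
and $Q(\psi)=0$ only if $\psi=\xi f(\omega)$ for some function $f$. In particular, $Q(\psi)>0$ if moreover $\psi\in H^1_0(Z)\setminus\{0\}$.
\end{prop}

The symmetry was proved in \cite{gr1,gr3} by moving planes. We use polarization (see \cite{bs}), which also gives the angular monotonicity.

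\begin{proof}
\step{2.1} We claim that $W$ depends only on $(t,y)$ and that $W_y\leq0$. Extend $W$ by zero. Let $e$ be a unit vector with $e_1<0$, and let $\sigma^e=\sigma-2(\sigma,e)e$. Define $W^e(t,\sigma)$ as the larger of $W(t,\sigma)$ and $W(t,\sigma^e)$ if $(\sigma,e)>0$, and as the smaller otherwise. This operation preserves $E$ and the $L^p$ norm. Since $\sigma^e_1>\sigma_1$ exactly when $(\sigma,e)>0$, the function $W^e$ vanishes outside $Z$. Hence it is also a ground state.

Both $W$ and $W^e$ are real analytic in $Z$. They agree on the nonempty open set $\{\sigma_1<0<\sigma_1^e\}$, and therefore $W^e=W$. Given $\sigma,\sigma'$ with $\sigma_1<\sigma_1'$, the choice $e=(\sigma-\sigma')/|\sigma-\sigma'|$ yields $W(t,\sigma)\geq W(t,\sigma')$. The claim follows by continuity.

\step{2.2} Differentiating the equation of $W$ in $y$ gives
\begin{equation}\label{eq:xi}
L\xi+\frac{n-2}{\cos^2y}\,\xi=(p-1)W^{p-2}\xi .
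\end{equation}
By Hopf's lemma and the strong maximum principle, $\xi>0$ for $-\pi/2<y\leq0$. On $\{y=0\}$, the equation of $W$ reduces to $W_{yy}=0$, that is, $\xi_y=0$.

Let $\psi$ be of class $C^1$, with compact support in $\{-\pi/2<y\leq0\}$ and $\bar\psi=0$. We multiply \eqref{eq:xi} by $\psi^2/\xi$ and integrate by parts. There is no boundary term, and we get
$$Q(\psi)=\int_Z\xi^2\Big|\nabla_{t,y}\frac{\psi}{\xi}\Big|^2+\int_Z\frac{|\nabla_\omega\psi|^2-(n-2)\psi^2}{\cos^2y}\geq\int_Z\xi^2\Big|\nabla_{t,y}\frac{\psi}{\xi}\Big|^2,$$
by the Poincar\'e inequality on $S^{n-2}$. The axis $\{y=-\pi/2\}$ has codimension $n-1\geq2$, so these $\psi$ are dense in $\{\psi\in H^1(Z);\ \bar\psi=0\}$. By Fatou's lemma, the inequality extends to that space. All the assertions follow.
\end{proof}

\section{The boundary mass}\label{sec:mass}

From now on $\Omega$ is admissible. Let $P_m$ be the homogeneous part of degree $m$ of the Taylor series of $\varphi_0$. Its integral over $S^{n-2}$ is zero for odd $m$, and is a positive multiple of $\Delta^{m/2}\varphi_0(0)$ for even $m$. We set
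$$P=P_{\ell+1}|_{S^{n-2}},\qquad c_0=\int_{S^{n-2}}P_{q+1}\,d\omega .$$
If $q=\infty$, the terms containing $e^{-qt}$ below are omitted. If $\ell=\infty$, we take $P=0$ and let $\ell$ stand in the estimates for a fixed integer larger than $3a$. We also set
$$\ell'=\min\{\ell,3a/2\},\qquad b'=\min\{q,\ell+\ell',3a\}.$$
If $b>2a$, then $b'>2a$. If $b=q\leq2a$, then $\ell+\ell'>q=b'$. If $b=2\ell\leq2a$, then $\ell'=\ell$, $b'=b$, $\bar P=0$ and $P\not\equiv0$.

\step{3.1} We flatten the boundary. For large $t$, the domain $\OO$ is given by $y<h(t,\omega)$, where $\sin h=r^{-1}\varphi_0(r\omega\cos h)$ and $r=e^{-t}$. By the implicit function theorem, $h$ is a smooth function of $(r,\omega)$ up to $r=0$, and $h=r^{-1}\varphi_0(r\omega)+O(r^{3\ell})$. Hence
\begin{equation}\label{exp:h}
h=e^{-\ell t}P+O(e^{-(\ell+1)t}),\qquad\int_{S^{n-2}}h\,d\omega=c_0e^{-qt}+O(e^{-(q+1)t}+e^{-3\ell t}),
\end{equation}
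and these expansions can be differentiated.

Let $\chi(y)$ be smooth, equal to $1$ near $0$ and to $0$ for $y\leq-1$. For $T_0>0$ large, $\Phi(t,y,\omega)=(t,y+\chi(y)h(t,\omega),\omega)$ is a diffeomorphism from $Z\cap\{t>T_0-4\}$ onto $\OO\cap\{t>T_0-4\}$. For a function $w$ on $\OO$, we always write
$$v=w\circ\Phi,\qquad z=v^\perp .$$
Then $(Lw)\circ\Phi=Lv+\RR v$, where $\RR$ is a second order operator whose coefficients, with all their derivatives, are $O(e^{-\ell t})$. Linearizing in $h$, we find
\begin{equation}\label{exp:R}
\RR=XL-LX+\RR',\qquad X=\chi(y)e^{-\ell t}P(\omega)\,\partial_y,
\end{equation}
where the coefficients of $\RR'$ are $O(e^{-(\ell+1)t})$. We let $\|\cdot\|_{k,t}$ be the norm of $C^{k,1/2}([t-1,t+1]\times\overline{S_-})$.

\step{3.2} We collect the basic estimates. Let $w$ be a positive solution of
\begin{equation}\label{eq:w}
Lw=g(t)w^{p-1}\ \hbox{ in }\OO,\qquad w=0\ \hbox{ on }\partial\OO,
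\end{equation}
at least for $t>T_0-4$. We assume that $0\leq g\leq1$, that $|g'|\leq C$, and that either $g\equiv0$ or $w\leq C$. Set
$$Y(t)=\frac{\int_{S_-}v(t,\cdot)\phi}{\int_{S_-}\phi^2},\qquad N(t)=\|z(t,\cdot)\|_{L^2(S_-)} .$$

We use the Harnack inequality up to the boundary \cite[Theorem 1.4]{bcn}. It states that a positive solution of a linear uniformly elliptic equation with bounded coefficients, vanishing on a smooth open piece $\Sigma$ of the boundary, is bounded on each compact subset of the union of the domain and $\Sigma$ by a constant times its value at a fixed interior point. Together with $W^{2,r}$ and Schauder estimates, it gives
\begin{equation}\label{est:harnack}
\|v\|_{2,t}\leq CY(t)\qquad\hbox{for }t\geq T_0 .
\end{equation}
Projecting the equation on $\phi$, we obtain
\begin{equation}\label{eq:Y}
Y''=(a^2+e(t))Y,\qquad|e(t)|\leq Ce^{-\ell t}+C\max_{S_-}\,gv^{p-2}(t,\cdot).
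\end{equation}
Since $(gv^{p-1})^\perp=(g(v^{p-1}-\bar v^{p-1}))^\perp$, the function $z$ solves
\begin{equation}\label{eq:z}
Lz=(\VV z)^\perp-(\RR v)^\perp,\qquad\VV=(p-1)g\int_0^1(\bar v+\theta z)^{p-2}d\theta\leq CgY^{p-2},
\end{equation}
and it vanishes on $\partial Z$. We multiply \eqref{eq:z} by $z$ and integrate over $S_-$. As $z(t,\cdot)$ is orthogonal to $\phi$ and $2n+\lambda=a^2+n+1$, we get
\begin{equation}\label{eq:N}
N''\geq\big(a^2+n+1-CgY^{p-2}\big)N-Ce^{-\ell t}Y\qquad\hbox{wherever }N>0 .
\end{equation}
The map $f\mapsto f^\perp$ is bounded on every $L^r$ space, so the usual bootstrap applies to \eqref{eq:z} and gives
\begin{equation}\label{est:z}
\|z\|_{1,t}\leq C\max_{|t'-t|\leq2}N(t')+Ce^{-\ell t}Y(t).
\end{equation}

Let $\nu_t$ be the $t$-component of the outward normal of $\OO$. In the original variables, $\nu_t|\nabla w|^2dS=-(x,\nu)|\nabla u|^2d\sigma$ on the boundary. The integral of this quantity over $\partial\OO\cap\{T_0<t<T\}$ is $\int_{T_0}^TD(t)\,dt$, where
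$$D(t)=\int_{S^{n-2}}(-h_t)(\cos h)^{n-2}\Big(1+h_t^2+\frac{|\nabla_\omega h|^2}{\cos^2h}\Big)v_y(t,0,\omega)^2\,d\omega .$$
With all functions evaluated at $y=0$, we thus have
\begin{equation}\label{exp:D}
D=-\bar v_y^2\int h_t\,d\omega-2\bar v_y\int h_tz_y\,d\omega-\int h_tz_y^2\,d\omega+O(e^{-3\ell t}Y^2).
\end{equation}
In particular, by \eqref{exp:h},
\begin{equation}\label{est:D}
|D(t)|\leq C(e^{-qt}+e^{-3\ell t})Y^2+Ce^{-\ell t}Y\|z\|_{1,t}.
\end{equation}

\step{3.3} We construct the kernel (compare \cite{gr3}). Suppose that $g\equiv0$ in Step 3.2. Then $e$ is integrable, so \eqref{eq:Y} has a basis of solutions with $Y_\pm\sim e^{\pm at}$ and $Y'_\pm\sim\pm ae^{\pm at}$ \cite[Chapter XI, \S9]{ha}. Hence $Y\sim ce^{\pm at}$ for one of the two signs and some $c>0$. By \eqref{est:harnack} and Lemma \ref{lem:liouville},
\begin{equation}\label{lim:linear}
e^{\mp a\tau}v(\tau+\cdot)\to ce^{\pm at}\phi\quad\hbox{in }C^2_{loc}(\overline Z)\hbox{ as }\tau\to+\infty .
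\end{equation}

Now solve $LG_i=f_i$ in $H^1_0(\OO)$, where $f_i\geq0$ is a nonzero test function supported in $\{t>i\}$. By coercivity, $G_i>0$. After normalization at a fixed point, a subsequence converges to a positive solution $K$ of $LK=0$ in $\OO$ that vanishes on $\partial\OO$. Such a solution cannot decay, since it would then lie in $H^1_0(\OO)$ and be zero. We may therefore normalize $K$ so that \eqref{lim:linear} holds with the upper sign and $c=1$.

Let $\tilde K$ be any solution vanishing on $\partial\OO$ with the same asymptotics. For every $\epsilon>0$, we have $|K-\tilde K|\leq\epsilon K$ on $\{t=T\}$ for large $T$, because the convergence holds in $C^1$. The maximum principle, valid by coercivity, gives $\tilde K=K$. Thus every positive solution vanishing on $\partial\OO$ is a multiple of $K$, and $K_\Omega=|x|^{-(n-2)/2}K$. For $w=K$, \eqref{eq:N}, Lemma \ref{lem:comp} and \eqref{est:z} give
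\begin{equation}\label{est:zK}
\|z\|_{1,t}\leq Ce^{(a-\ell')t}.
\end{equation}

\step{3.4} We find the leading term of $D$. The following lemma will be applied both to $K$ and to concentrating solutions. Set
$$\Theta(t)=\min\{e^{at},e^{-at/2}\}.$$

\begin{lem}\label{lem:D}
Assume that $b\leq2a$. There is $\beta\neq0$, with $\beta=qc_0$ if $b=q$ and $\beta<0$ if $b=2\ell$, that has the following property. Let $w_i$ be solutions as in Step 3.2 with uniform constants, and let $t_i\to+\infty$ and $\kappa_i>0$. Assume that
\begin{gather*}
\kappa_i^{-1}v_i(t_i+\cdot)\to U\ \hbox{ in }C^2_{loc}(\overline Z),\qquad\VV_i(t_i+\cdot)\to\VV_U\ \hbox{ in }C^0_{loc}(\overline Z),\\
\limsup_{i\to\infty}\ \kappa_i^{-1}e^{\ell't_i}\|z_i\|_{1,t_i+t}\leq C\rho(t)\quad\hbox{for all }t\in\rr .
\end{gather*}
\begin{itemize}
\item[(1)] If $U=e^{at}\phi$, $\VV_U=0$ and $\rho=e^{(a-\ell')t}$, then $\kappa_i^{-2}e^{bt_i}D_i(t_i)\to\beta$.
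\item[(2)] Suppose that $b<2a$, that $U=W$ is a ground state with $\|W\|_{2,t}\leq C\Theta(t)$, that $\VV_U=(p-1)W^{p-2}$, and that $\rho=e^{-\ell'\min\{t,0\}}\Theta$. Then, along a subsequence, $\kappa_i^{-2}e^{bt_i}D_i(t_i+\cdot)$ converges pointwise to an integrable function $d$, and $\beta\int_\rr d\,dt>0$.
\end{itemize}
\end{lem}

\begin{proof}
\noindent{\it Case 3.4.1:} $b=q$. Since $\ell+\ell'>q$, only the first term of \eqref{exp:D} contributes. The limit of $\kappa_i^{-2}e^{bt_i}D_i(t_i+t)$ is $d(t)=qc_0e^{-qt}U_y(t,0)^2$, and both assertions follow.

\medskip\noindent{\it Case 3.4.2:} $b=2\ell$. Along a subsequence, $\kappa_i^{-1}e^{\ell t_i}z_i(t_i+\cdot)\to z_\infty$ in $C^1_{loc}(\overline Z)$. We pass to the limit in \eqref{eq:z}, using \eqref{exp:R}, the identity $XLU=\VV_UXU$ and $\bar P=0$. This gives $(L-\VV_U)z_\infty=(L-\VV_U)XU$. The function $\psi=z_\infty-XU$ therefore satisfies
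\begin{equation}\label{eq:psi}
L\psi=\VV_U\psi\ \hbox{ in }Z,\qquad\bar\psi=0,\qquad\psi=-e^{-\ell t}P\,U_y\ \hbox{ on }\{y=0\},
\end{equation}
and $|\psi|+|\nabla\psi|\leq C\rho$. On $\{y=0\}$ we have $U_{yy}=0$, so that $\psi_y=\partial_yz_\infty$ there. Since $q>2\ell$, only the second term of \eqref{exp:D} contributes, and the limit is
\begin{equation}\label{eq:d}
d(t)=2\ell e^{-\ell t}U_y\int_{S^{n-2}}P\psi_y\,d\omega=-2\ell\int_{S^{n-2}}\psi\,\psi_y\,d\omega .
\end{equation}

In situation (2) we have $\ell<a$, so $\psi\in H^1(Z)$. Green's formula gives $\int_\rr d\,dt=-2\ell\,Q(\psi)$. On $\{y=0\}$, the quotient $\psi/\xi=e^{-\ell t}P(\omega)$ is not a function of $\omega$ alone. Hence $Q(\psi)>0$ by Proposition \ref{prop:stab}.

In situation (1), let $\Psi$ solve
$$-\Delta_{S^{n-1}}\Psi+(\lambda-(a-\ell)^2)\Psi=0\ \hbox{ in }S_-,\qquad\Psi=P\ \hbox{ on }\partial S_- .$$
This problem has a unique solution, because $n-1+\lambda-(a-\ell)^2=\ell(2a-\ell)>0$. By uniqueness, $\bar\Psi=0$. Lemma \ref{lem:liouville} shows that $\psi=e^{(a-\ell)t}\Psi$, so the limit does not depend on the subsequence. The even extension of $\Psi$ to $S^{n-1}$ has mean zero. By the Poincar\'e inequality on $S^{n-1}$,
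$$\beta:=d(0)=-2\ell\int_{S_-}\big(|\nabla\Psi|^2+(\lambda-(a-\ell)^2)\Psi^2\big)\leq-2\ell^2(2a-\ell)\int_{S_-}\Psi^2<0 .\qedhere$$
\end{proof}

\step{3.5} We prove Theorem \ref{th:value} and the existence of the limit \eqref{def:M}. Take $w=K$. If $b>2a$, then \eqref{est:D} and \eqref{est:zK} give $|D|\leq Ce^{(2a-b')t}$, which is integrable. If $b\leq2a$, Lemma \ref{lem:D}(1) with $\kappa_i=e^{at_i}$ gives $D(t)\sim\beta e^{(2a-b)t}$. Then $M(\Omega)$ is infinite, with the sign of $\beta$. Finally, for $q=2j-1$, the inequality $q<2\ell$ is equivalent to $\varphi_0=O(|x'|^{j+1})$. This gives the last assertion of the theorem. \qed

\step{3.6} We describe how a finite mass depends on the domain. For the mass of \cite{gr3}, monotonicity was proved there.

\begin{prop}\label{prop:mono}
Let $\Omega'\subset\Omega$ be admissible domains that coincide near $0$, with kernels $K'$ and $K$, and extend $K'$ by zero. Assume that $M(\Omega)$ is finite. Then $0\leq K-K'\in H^1_0(\OO)$ and
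$$M(\Omega')=M(\Omega)-2aE(K-K').$$
In particular, $M(\Omega')<0$ if $\Omega'\subset B_r$ with $r$ small enough.
\end{prop}

\begin{proof}
Let $G\in H^1_0(\OO)$ be the function that equals $K$ on $\OO\setminus\OO'$ and solves $LG=0$ in $\OO'$. It exists and is nonnegative by coercivity. By the uniqueness in Step 3.3, $K-G=K'$. By \eqref{lim:linear}, $G\circ\Phi$ is asymptotic in $C^2$ to $ce^{-at}\phi$ for some $c\geq0$. Set
$$\mathcal B_T(f_1,f_2)=\int_{\OO\cap\{t=T\}}\big((\nabla_\sigma f_1,\nabla_\sigma f_2)+\lambda f_1f_2-\partial_tf_1\,\partial_tf_2\big).$$
Multiplying $LK=0$ by $K_t$ and integrating over $\OO\cap\{t<T\}$, we get
\begin{equation}\label{eq:B}
\int_{\partial\OO\cap\{t<T\}}\nu_t|\nabla K|^2=\mathcal B_T(K,K),
\end{equation}
and the same holds for $K'$. As $T\to\infty$, we have $\mathcal B_T(G,G)\to0$ and $\mathcal B_T(K,G)\to2a^2c\|\phi\|_2^2$. Thus $M(\Omega')=M(\Omega)-4a^2c\|\phi\|_2^2$.

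On the other hand, Green's formula in $\OO\cap\{t<T\}$ and in $\OO'\cap\{t<T\}$ gives
$$E(G)=\lim_{T\to\infty}\int_{\OO\cap\{t=T\}}(GK_t-K'G_t)=2ac\|\phi\|_2^2 .$$
This proves the formula. If $\Omega'\subset B_r$, coercivity bounds $E(G)$ from below by a positive multiple of $\int_{\OO\cap\{t<-\log r\}}K^2$, which tends to $+\infty$ as $r\to0$.
\end{proof}

We add two remarks that are not used in the proofs. First, if $2a<1$, inserting the expansion of $K_\Omega$ from \cite{gr3} in \eqref{eq:B} gives $M(\Omega)=4a^2\|\phi\|_2^2\,m_\gamma(\Omega)$, where $m_\gamma$ is the mass defined there.

Second, finite positive masses do occur for $\gamma=0$. Take admissible domains $\Omega_-\subset\rnm$ and $\Omega_+\not\subset\rnm$, and for $R>1$ an admissible $\Omega_R\supset\Omega_+\cup R\Omega_-$, all coinciding with $\rnm$ near $0$. By Proposition \ref{prop:mono}, scaling and Hardy's inequality,
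$$M(\Omega_R)\geq R^{-n}M(\Omega_-)+\frac{n(n-2)^2}{4}\int_{\Omega_+\setminus\rnm}\frac{K_{\Omega_+}^2}{|x|^2}\,dx,$$
which is positive for large $R$.

\section{Truncated problems and preliminary blow-up analysis}\label{sec:prelim}

Fix a smooth function $\vartheta$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and is strictly increasing on $[0,1]$. For $T\in[-\infty,\infty)$ and $\max\{T,T_0\}+2<T'\leq\infty$, consider the weights
$$g_{T,T'}(t)=\vartheta(t-T)\,\vartheta(T'-t),\qquad g_T=g_{T,\infty},$$
and the constants
$$\mu[g]=\inf\Big\{E(w)\,;\ w\in H^1_0(\OO),\ \int_\OO g|w|^p=1\Big\}>0 .$$
Thus $\mu[g_{-\infty}]=\mgs(\Omega)$. By the strong maximum principle, a minimizer for $\mu[g]$ is a multiple of a positive solution $w$ of \eqref{eq:w} with $E(w)=\mu[g]^{p/(p-2)}$. We call such a $w$ a \emph{normalized minimizer}.

\step{4.1} We claim that
\begin{equation}\label{ineq:test}
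\mu[g_T]\leq\mu_*\qquad\hbox{and}\qquad\lim_{T'\to\infty}\mu[g_{T,T'}]=\mu[g_T].
\end{equation}
Indeed, a function in $C_c^\infty(Z)$, translated far enough towards $t=+\infty$, is supported in $\OO\cap\{g_T=1\}$. This gives the inequality. The limit follows from monotone convergence. Moreover, $\mu[g_{T,T'}]$ is attained for $T'<\infty$, by Rellich's theorem.

\step{4.2} Fix $T$, and let $w_i$ be normalized minimizers for $g_{T,T_i'}$, where $T_i'\to\infty$ and $T'_i=\infty$ is allowed. Up to a subsequence, $w_i\rightharpoonup w$ in $H^1_0(\OO)$. We claim that if $w\neq0$, then the convergence is strong and $w$ is a normalized minimizer for $g_T$. Indeed, $Lw=g_Tw^{p-1}$. Testing this equation with $w$ gives $E(w)\geq\mu[g_T]^{p/(p-2)}=\lim E(w_i)$, and the claim follows.

\step{4.3} We now describe the case of a zero weak limit. We call $(w_i)$ a \emph{blow-up sequence} if each $w_i\in H^1_0(\OO)$ is a positive solution of \eqref{eq:w} for a weight $g_i$ of the above form, and
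$$\limsup_{i\to\infty}E(w_i)\leq\mu_*^{p/(p-2)},\qquad w_i\rightharpoonup0\ \hbox{ in }H^1_0(\OO).$$

\begin{prop}\label{prop:blowup}
A blow-up sequence is bounded in $C^{2,1/2}(\overline\OO)$ and tends to $0$ in $C^2_{loc}(\overline\OO)$. Up to a subsequence, $E(w_i)\to\mu_*^{p/(p-2)}$, and there are $\tau_i\to+\infty$ and a ground state $W$ such that $v_i(\tau_i+\cdot)\to W$ in $C^2_{loc}(\overline Z)$, $g_i(\tau_i+\cdot)\to1$ locally uniformly, and
\begin{equation}\label{lim:V}
\lim_{R\to\infty}\ \limsup_{i\to\infty}\ \sup_{|t-\tau_i|\geq R}g_iw_i^{p-2}=0 .
\end{equation}
\end{prop}

\begin{proof}
The sequence is bounded in $H^1$ and $p$ is subcritical. Elliptic regularity on balls of a fixed radius gives the uniform bound and the local convergence to $0$. It also shows that each $w_i$ tends to $0$ as $t\to\infty$. Next,
$$c\|w_i\|_2^2\leq E(w_i)=\int g_iw_i^p\leq\|w_i\|_\infty^{p-2}\|w_i\|_2^2,$$
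so $\max w_i$ stays away from $0$. Let $\tau_i$ be the $t$-coordinate of a maximum point of $w_i$. Then $\tau_i\to+\infty$. Along a subsequence, $g_i(\tau_i+\cdot)\to g_\infty$ and $v_i(\tau_i+\cdot)\to W$, where $W\in H^1_0(Z)$ is positive and $LW=g_\infty W^{p-1}$.

Set $I=\int g_\infty W^p=E(W)>0$. By Fatou's lemma, $I\leq\liminf E(w_i)\leq\mu_*^{p/(p-2)}$. On the other hand,
$$\mu_*I^{2/p}\leq\mu_*\|W\|_p^2\leq E(W)=I .$$
Hence equality holds everywhere. It follows that $g_\infty\equiv1$, that $W$ is a ground state, and that $\int g_iw_i^p\to\int W^p$.

Consequently, the integral of $g_iw_i^p$ over $\{|t-\tau_i|\geq R\}$ tends to $0$ as $i\to\infty$ and then $R\to\infty$. These functions are uniformly Lipschitz, so the same is true of their supremum. Since $g_iw_i^{p-2}\leq(g_iw_i^p)^{(p-2)/p}$, we obtain \eqref{lim:V}.
\end{proof}

\section{Refined blow-up analysis and pointwise estimates}\label{sec:refined}

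Let $(w_i)$, $\tau_i$ and $W$ be as in Proposition \ref{prop:blowup}, and set
$$\Theta_i(t)=\Theta(t-\tau_i),\qquad\rho_i(t)=e^{-\ell'\min\{t,\tau_i\}}\Theta_i(t).$$

\begin{prop}\label{prop:point}
For large $i$ and all $t\geq T_0$,
\begin{equation}\label{est:point}
\|v_i\|_{2,t}\leq C\Theta_i(t),\qquad\|z_i\|_{1,t}\leq C\rho_i(t).
\end{equation}
Moreover, there is $A>0$ such that
\begin{equation}\label{lim:K}
e^{a\tau_i}w_i\to AK\quad\hbox{in }C^2_{loc}(\overline\OO),
\end{equation}
and such that, whenever $t_i\to\infty$ and $\tau_i-t_i\to\infty$,
\begin{equation}\label{lim:neck}
\Theta_i(t_i)^{-1}v_i(t_i+\cdot)\to Ae^{at}\phi\quad\hbox{in }C^2_{loc}(\overline Z).
\end{equation}
\end{prop}

\begin{proof}
\step{5.1} We claim that $Y_i\leq C\Theta_i$. By the Harnack inequality up to the boundary and Step 3.3, $w_i/Y_i(T_0)$ converges in $C^2_{loc}(\overline\OO)$ to a positive multiple of $K$. Therefore $\eta_i=Y_i'/Y_i$ converges locally uniformly to the corresponding function $\eta_K$, and $\eta_K(t)\to a$ as $t\to\infty$.

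By \eqref{eq:Y} and \eqref{lim:V}, we can choose $T_1$ and $R_1$ such that, for large $i$, $\eta_i(T_1)\geq a/2$ and $|e_i|\leq a^2/2$ on $\{t\geq T_1,\ |t-\tau_i|\geq R_1\}$. On $[\tau_i+R_1,\infty)$, the function $Y_i$ is bounded and $Y_i''\geq a^2Y_i/4$. The maximum principle gives $Y_i\leq Ce^{-a(t-\tau_i)/2}$ there.

On $[T_1,\tau_i-R_1]$, Lemma \ref{lem:riccati} gives $\eta_i\geq a/2$, and so $Y_i\leq Ce^{a(t-\tau_i)/2}$. By \eqref{est:harnack} and \eqref{eq:Y}, $|e_i|\leq Ce^{-\ell t}+Ce^{\delta(t-\tau_i)}$ on this interval, where $\delta=(p-2)a/2$. Applying Lemma \ref{lem:riccati} again, we get, for $T\geq T_1$ and $R\geq R_1$,
\begin{equation}\label{est:eta}
a\int_T^{\tau_i-R}|\eta_i-a|\,dt\leq|\eta_i(T)-a|+Ce^{-\ell T}+Ce^{-\delta R}.
\end{equation}
Set $A_i(t)=e^{-a(t-\tau_i)}Y_i(t)$. Then $(\log A_i)'=\eta_i-a$, and $A_i(\tau_i-R)\to e^{aR}Y_W(-R)>0$, where $Y_W$ is the projection of $W$ on $\phi$. So $A_i$ is bounded on $[T_0,\tau_i]$. This proves the claim, and with \eqref{est:harnack} the first inequality in \eqref{est:point}.

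\step{5.2} We prove \eqref{lim:K} and \eqref{lim:neck}. By \eqref{est:eta} and Cauchy's criterion, $e^{aR}Y_W(-R)$ has a limit $A>0$ as $R\to\infty$, and
$$\lim_{T,R\to\infty}\ \limsup_{i\to\infty}\ \sup_{[T,\tau_i-R]}|A_i-A|=0 .$$
Every subsequential limit of $e^{a\tau_i}w_i$ is a multiple of $K$, and the last formula shows that the multiple is $A$. Every subsequential limit in \eqref{lim:neck} solves $Lf=0$ in $Z$, vanishes on $\partial Z$, is $O(e^{at})$, and has projection $Ae^{at}$ on $\phi$. We conclude by Lemma \ref{lem:liouville}.

\step{5.3} We prove the second inequality in \eqref{est:point}. By \eqref{eq:N} and Step 5.1, there is $R$ such that
$$N_i''\geq(a^2+1)N_i-C\rho_i\qquad\hbox{wherever }N_i>0\hbox{ and }|t-\tau_i|\geq R .$$
On each side of $\tau_i$, the function $\rho_i$ is an exponential with rate in $[-a/2,a)$. Also $N_i(T_0)\leq C\rho_i(T_0)$. Let $\Lambda_i$ be the maximum of $N_i/\rho_i$ over $|t-\tau_i|\leq R$. Lemma \ref{lem:comp} and \eqref{est:z} give
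$$\|z_i\|_{1,t}\leq C(1+\Lambda_i)\rho_i(t)\qquad\hbox{for }t\geq T_0 .$$

Suppose that $\Lambda_i\to\infty$ along a subsequence. Then $\Lambda_i^{-1}e^{\ell'\tau_i}z_i(\tau_i+\cdot)$ converges in $C^1_{loc}(\overline Z)$, along a further subsequence, to some $\zeta\not\equiv0$. It satisfies $\bar\zeta=0$, $\zeta=0$ on $\partial Z$ and $\zeta=O(e^{a|t|})$. Since $\ell'\leq\ell$, the last term of \eqref{eq:z} disappears in the limit, and $L\zeta=(p-1)W^{p-2}\zeta$.

As in \eqref{eq:N}, the function $N_\infty(t)=\|\zeta(t,\cdot)\|_2$ satisfies $N_\infty''\geq(a^2+1)N_\infty$ for large $|t|$, wherever it is positive. By Lemma \ref{lem:comp}, $N_\infty=O(e^{-a|t|})$. Hence $\zeta\in H^1_0(Z)$ and $Q(\zeta)=0$. This contradicts Proposition \ref{prop:stab}, so $\Lambda_i$ is bounded.
\end{proof}

\section{Pohozaev identity and proof of the theorems}

For a blow-up sequence, we set
$$\Pi_i=\int_{\partial\OO}\nu_t|\nabla w_i|^2=-\int_{\partial\Omega}(x,\nu)|\nabla u_i|^2\,d\sigma .$$
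We multiply \eqref{eq:w} by $\partial_tw_i$ and integrate by parts, which is justified by \eqref{est:point}. This gives the Pohozaev identity
\begin{equation}\label{eq:poho}
\Pi_i=\frac2p\int_\OO g_i'(t)\,w_i^p .
\end{equation}
All our theorems come from comparing \eqref{eq:poho} with the following limit.

\begin{prop}\label{prop:poho}
Along a subsequence of any blow-up sequence,
$$\lim_{i\to\infty}e^{2a\tau_i}\,\Pi_i=A^2M(\Omega)\quad\hbox{in }[-\infty,+\infty].$$
\end{prop}

\begin{proof}
By \eqref{est:D} and \eqref{est:point},
\begin{equation}\label{est:Di}
|D_i(t)|\leq Ce^{-b'\min\{t,\tau_i\}}\Theta_i(t)^2\qquad\hbox{for }t\geq T_0 .
\end{equation}
By \eqref{lim:K}, for each fixed $T$,
\begin{equation}\label{lim:compact}
e^{2a\tau_i}\int_{\partial\OO\cap\{t<T\}}\nu_t|\nabla w_i|^2\to A^2\int_{\partial\OO\cap\{t<T\}}\nu_t|\nabla K|^2 .
\end{equation}

\medskip\noindent{\it Case 1:} $b>2a$. Then $b'>2a$, and \eqref{est:Di} gives
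$$e^{2a\tau_i}\int_T^\infty|D_i|\,dt\leq Ce^{(2a-b')T}\qquad\hbox{for }T_0\leq T\leq\tau_i .$$
We conclude by letting $i\to\infty$ and then $T\to\infty$ in \eqref{lim:compact}.

\medskip\noindent{\it Case 2:} $b=2a$. By \eqref{est:Di} and \eqref{lim:compact}, $e^{2a\tau_i}D_i$ is uniformly bounded on $[T_0,\tau_i]$, and the rest of the boundary contributes $O(1)$ to $e^{2a\tau_i}\Pi_i$. For $\theta\in(0,1)$, Proposition \ref{prop:point} allows us to apply Lemma \ref{lem:D}(1) with $t_i=\theta\tau_i$ and $\kappa_i=A\Theta_i(t_i)$. This yields $e^{2a\tau_i}D_i(\theta\tau_i)\to A^2\beta$. By dominated convergence in $\theta$,
$$\tau_i^{-1}e^{2a\tau_i}\Pi_i\to A^2\beta .$$

\medskip\noindent{\it Case 3:} $b<2a$. We apply Lemma \ref{lem:D}(2) with $t_i=\tau_i$ and $\kappa_i=1$. Its hypotheses follow from Propositions \ref{prop:blowup} and \ref{prop:point}. By \eqref{est:Di}, $e^{b\tau_i}|D_i(\tau_i+t)|$ is dominated by the integrable function $Ce^{-b\min\{t,0\}}\Theta(t)^2$. The part $\{t<T_0\}$ of the boundary contributes $O(e^{-2a\tau_i})$ to $\Pi_i$. Hence
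$$e^{b\tau_i}\Pi_i\to\int_\rr d\,dt,$$
and this number is nonzero and has the sign of $\beta$.

\medskip In Cases 2 and 3, $e^{2a\tau_i}\Pi_i$ therefore tends to infinity with the sign of $\beta$. By Step 3.5, this limit is $A^2M(\Omega)$.
\end{proof}

\step{6.1} We prove Theorem \ref{th:mass}. The existence of the limit \eqref{def:M} was shown in Step 3.5.

Assume that $M(\Omega)>0$, and fix $T\in[-\infty,\infty)$. Let $w_i$ be normalized minimizers for $g_i=g_{T,T'_i}$, where $T_i'$ is finite and tends to $\infty$. Suppose that they form a blow-up sequence. We have $g_i'\leq0$ outside $[T,T+1]$. By \eqref{eq:poho} and \eqref{lim:K}, $\Pi_i\leq Ce^{-pa\tau_i}=o(e^{-2a\tau_i})$. This contradicts Proposition \ref{prop:poho}. By Steps 4.1 and 4.2, $\mu[g_T]$ is therefore attained for every $T$, including $T=-\infty$.

Testing $\mu[g_T]$ with a positive minimizer for $g_{T+1}$, we obtain
$$\mgs(\Omega)\leq\mu[g_T]<\mu[g_{T+1}]\leq\mu_*\qquad\hbox{for all }T\geq T_0 .$$
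This proves (a). Since $g_T$ vanishes outside $B_{e^{-T}}$, it also shows that \eqref{ineq:local} fails for every $r$.

Assume next that $M(\Omega)<0$. Suppose that $\mu[g_{T_i}]$ is attained for a sequence $T_i\to\infty$. Any weak limit of the normalized minimizers solves $Lw=0$ in $H^1_0(\OO)$, so they form a blow-up sequence. Since $g_{T_i}'\geq0$, \eqref{eq:poho} gives $\Pi_i\geq0$. This contradicts Proposition \ref{prop:poho}. Thus $\mu[g_T]$ is not attained for large $T$.

For such a $T$, Step 4.2 shows that the normalized minimizers for $g_{T,T'}$ form a blow-up sequence as $T'\to\infty$. By Proposition \ref{prop:blowup} and \eqref{ineq:test}, $\mu[g_T]=\mu_*$. As this infimum is not attained, \eqref{ineq:local} holds with $r=e^{-T-1}$. This proves (b).

Finally, assume that $M(\Omega)\neq0$. Normalized minimizers for $g\equiv1$ satisfy $\Pi_i=0$, so no sequence of them is a blow-up sequence. Step 4.2 then gives (c). \qed

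\step{6.2} We prove Theorem \ref{th:main}. Assume that (ii) holds. By Theorem \ref{th:value}, every admissible domain that coincides with $\Omega$ near $0$ has mass $+\infty$. Theorem \ref{th:mass} gives (i), the strict inequality and the compactness.

Assume that (ii) fails, so that $M(\Omega)<+\infty$. There is an admissible $\Omega_0\subset\Omega$ that coincides with $\Omega$ near $0$ and has negative mass. Indeed, we take $\Omega_0=\Omega$ if $M(\Omega)=-\infty$, and we use Proposition \ref{prop:mono} otherwise. Choose $r$ so small that $\Omega_0\cap B_r=\Omega\cap B_r$ and that \eqref{ineq:local} holds on $\Omega_0$.

Let $\Omega'\subset\Omega\cap B_r$ be admissible. By \eqref{ineq:local}, every competitor for $\mgs(\Omega')$ has energy strictly larger than $\mu_*$. On the other hand, $\mgs(\Omega')\leq\mu_*$ by \eqref{ineq:test}. So $\mgs(\Omega')$ equals $\mu_*$ and is not attained. Since $\Omega'$ can be chosen to coincide with $\Omega$ near $0$, assertion (i) fails. \qed

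\step{6.3} We prove Theorem \ref{th:threshold}. By Theorem \ref{th:main}, there is an admissible $\Omega_0$ that coincides with $\Omega$ near $0$ and satisfies $\mu_{0,s}(\Omega_0)=\mu_*$. Let $\Gamma=\{x_1<|x|/2\}$. An extremal for $\rnm$ exists by \cite{eg}. Its extension by zero is not an extremal for $\Gamma$, by the strong maximum principle. Hence some $u_1\in C_c^\infty(\Gamma)$ has Hardy-Sobolev quotient smaller than $\mu_*$.

Since $\Gamma$ is diffeomorphic to $\rn$, the support of $u_1$ lies in a smoothly embedded closed ball of $\rn\setminus\{0\}$. Any two such balls of a connected manifold are ambient isotopic with compact support \cite[Chapter 8, \S3]{hi}. So there is a smooth family $(F_\theta)_{0\leq\theta\leq1}$ of diffeomorphisms of $\rn$, equal to the identity on a fixed neighborhood of $0$, such that $F_0=\mathrm{Id}$ and $F_1(\Omega_0)\supset\operatorname{supp}u_1$. Set $\Omega_\theta=F_\theta(\Omega_0)$. All these domains have mass $-\infty$, by Theorem \ref{th:value}.

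By a change of variables, $\theta\mapsto\mu_{0,s}(\Omega_\theta)$ is continuous. Let $\theta_0<1$ be the largest $\theta$ at which it equals $\mu_*$, and let $\theta_i\downarrow\theta_0$. Since $\mu_{0,s}(\Omega_{\theta_i})<\mu_*$, Step 4.2 and Proposition \ref{prop:blowup} provide normalized minimizers $w_i$ on $\Omega_{\theta_i}$, with $g\equiv1$.

We pull them back to $\Omega_{\theta_0}$ by $F_{\theta_i}\circ F_{\theta_0}^{-1}$. This leaves the equation unchanged for large $t$. On the remaining compact part, the coefficients converge smoothly to those of $L$. That part enters the proofs of Step 4.2 and of Propositions \ref{prop:blowup}, \ref{prop:point} and \ref{prop:poho} only through coercivity and local Harnack and Schauder estimates, which are uniform under such a perturbation. These results therefore apply, with $K$ the kernel of $\Omega_{\theta_0}$.

If the weak limit were zero, we would get $e^{2a\tau_i}\Pi_i\to-\infty$, whereas $\Pi_i=0$ by \eqref{eq:poho}. So the weak limit is nonzero, and it is a minimizer for $\mu_{0,s}(\Omega_{\theta_0})=\mu_*$. We take $\Omega'=\Omega_{\theta_0}$. \qed

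\section{Appendix: Three elementary lemmas}

\begin{lem}\label{lem:liouville}
Let $Lf=0$ in $Z$, with $f=0$ on $\partial Z$ and $|f|\leq Ce^{\alpha t}$, where $|\alpha|\leq a$. Then $f=ce^{\alpha t}\phi$ for a constant $c$, and $c=0$ if $|\alpha|<a$.
\end{lem}

\begin{proof}
Expand $f$ in Dirichlet eigenfunctions of $S_-$. The $k$-th coefficient is a linear combination of $e^{a_kt}$ and $e^{-a_kt}$, where $a_1=a$ and $a_k>a$ for $k\geq2$. The bound on $f$, valid for all $t\in\rr$, excludes every exponent other than $\alpha$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $I$ be a compact interval or a closed half-line, and let $\rho=\Lambda e^{\alpha t}$ with $\Lambda>0$ and $|\alpha|\leq a$. Let $N\geq0$ be continuous on $I$, with $N=O(e^{a|t|})$ and $N\leq\rho$ at the finite endpoints of $I$. Assume that, wherever $N>0$, it is of class $C^2$ and $N''\geq(a^2+1)N-\rho$. Then $N\leq\rho$ on $I$.
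\end{lem}

\begin{proof}
For $\epsilon>0$, the function $f=N-\rho-\epsilon\cosh(\sqrt{a^2+1}\,t)$ is negative at the endpoints of $I$ and near infinity. It satisfies $f''\geq(a^2+1)f$ wherever it is positive, so it has no positive maximum. Now let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{lem:riccati}
Let $Y>0$ solve $Y''=(a^2+e)Y$ on $[t_0,t_1]$, with $|e|\leq a^2/2$. Set $\eta=Y'/Y$, and assume that $\eta(t_0)\geq a/2$. Then $\eta\geq a/2$ on $[t_0,t_1]$, and
$$a\int_{t_0}^{t_1}|\eta-a|\,dt\leq|\eta(t_0)-a|+\int_{t_0}^{t_1}|e|\,dt .$$
\end{lem}

\begin{proof}
We have $\eta'=a^2+e-\eta^2$, which is positive whenever $\eta=a/2$. This proves the first assertion. Since $(\eta-a)'=-(\eta+a)(\eta-a)+e$, it follows that $|\eta-a|'\leq-a|\eta-a|+|e|$ almost everywhere. Integration gives the second assertion.
\end{proof}

\end{document}
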